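\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Cb{\mathbb{C}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Nc{\mathcal{N}}
\def\Rc{\mathcal{R}}
\def\xr{\mathrm{x}}
\def\vr{\mathrm{v}}
\def\ii{\mathrm{i}}
\def\Id{\mathrm{Id}}
\def\jb{\mathbf{j}}
\def\Ab{\mathbf{A}}
\def\eps{\varepsilon}

\title{Linear path-dependent PDEs with an arbitrary integrator:\\ Gaussian bounds and the sharp H\"older threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

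\begin{document}
\maketitle

\begin{abstract}
This paper concerns linear parabolic path-dependent PDEs whose coefficients are functions of $\xr(t)$ and $\int_0^t\xr\,dA$, where $A$ is continuous with bounded variation. Bouchard and Tan obtained classical solutions, and weak uniqueness for the associated SDE, under several relations between the H\"older exponent $\alpha$ of the coefficients and five exponents $\beta_0,\dots,\beta_4$ describing $A$. We show that the SDE requires no condition on $A$. For uniformly elliptic Dini coefficients it is well posed, its transition kernel has two-sided Gaussian bounds, and the PDE holds at almost every time. For classical solutions, we replace all the relations by $\alpha>\beta_0/(1+\beta_0)$, and give counterexamples in the case of equality. Dini continuity is necessary for the Gaussian bounds, and weak uniqueness can fail for uniformly continuous coefficients.
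\end{abstract}

\noindent{\bf MSC2020 subject classifications:} 35K65, 60H10.

\section{Introduction}

Let $A:[0,T]\to\R$ be continuous with bounded variation, and put $I_t(\xr):=\int_0^t\xr(s)dA_s$ for a c\`adl\`ag path $\xr\in D([0,T])$. Our subject is the path-dependent PDE (PPDE)
\begin{equation}\label{ppde}
\partial_t\vr+\bar\mu\,\partial_\xr\vr+\tfrac12\bar\sigma^2\partial^2_\xr\vr+\bar\ell=0\ \mbox{ on }[0,T)\times D([0,T]),\qquad \vr(T,\cdot)=\bar g,
\end{equation}
with Dupire's derivatives \cite{Du,CF}. Here $(\bar\mu_t,\bar\sigma_t,\bar\ell_t)(\xr)=(\mu_t,\sigma_t,\ell_t)(\xr(t),I_t(\xr))$ and $\bar g(\xr)=g(\xr(T),I_T(\xr))$. It is the backward equation of the SDE
\begin{equation}\label{sde}
dX_t=\mu_t(X_t,I_t)dt+\sigma_t(X_t,I_t)dW_t,\qquad dI_t=X_t\,dA_t .
\end{equation}
The coefficient $\sigma$ will always be uniformly elliptic.

For $A_t=t$, this is a degenerate equation of Kolmogorov type. Fundamental solutions and Gaussian estimates for H\"older coefficients can be found in \cite{DP,DM,CMPZ,LPP}, and Schauder estimates for Dini coefficients in \cite{BBS}. Weak uniqueness then only requires $\sigma$ to be continuous \cite{Br,Me}. For non-degenerate equations with Dini coefficients, see \cite{DKL}. All these works rely on a family of dilations adapted to the model operator, and a general $A$ has none.

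The closest work is that of Bouchard and Tan \cite{BT}, who allow $A$ to be singular. They impose two-sided power bounds on the local variance of $A$ and on related quantities, with exponents $\beta_0,\dots,\beta_4$. Their main result \cite[Theorem 2.9]{BT} provides a $\Cb^{1,2}$ transition density, a classical solution of \eqref{ppde} and weak uniqueness for \eqref{sde}. Its hypotheses force
\begin{equation}\label{BTrange}
4\beta_0+\beta_3-\beta_2<1\qquad\mbox{and}\qquad 2\alpha>5\beta_0+\beta_3-\beta_2,
\end{equation}
where $\beta_3\ge\beta_2$ and $\alpha$ is the parabolic H\"older exponent of the coefficients. This excludes $A_t=t^2$. Every $A$ that is constant on some interval is excluded as well.

We determine which of these restrictions are needed. Weak well-posedness, two-sided Gaussian bounds and the PPDE at almost every time hold for \emph{every} $A$, and Dini continuity in space suffices (Theorem \ref{thm1}). Classical regularity at every time does depend on $A$. It holds for all $\beta_0\ge0$ as soon as
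\[
\alpha>\frac{\beta_0}{1+\beta_0}
\]
(Theorem \ref{thm2}). Theorem \ref{thm3} shows that this threshold is sharp, that the Gaussian bounds require Dini's condition, and that the Stroock--Varadhan uniqueness theorem for continuous coefficients is false for \eqref{sde}.

We use the change of variables of \cite{BT} and Levi's parametrix method \cite{Fr}. Deducing weak uniqueness from a parametrix is an idea of Bass and Perkins \cite{BP}. Frequency decompositions and Gaussian expansions organized by trees also appear, in a different form, in Han's work \cite{Ha} on the stochastic heat equation. The new ingredients here are the estimates of Lemmas \ref{cauchy}, \ref{tree} and \ref{point}, which treat each term of the parametrix series as a whole.

Section \ref{sec2} contains the statements and Section \ref{sec3} the proofs. For a symmetric matrix $M\ge0$, we write $M[\xi]:=\xi\cdot M\xi$, we denote by $M^{-1}$ its inverse on its range, and by $N_M$ the convolution with the Gaussian law $\Nc(0,M)$.

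\section{Dupire's regularity for a general integrator}\label{sec2}

\subsection{Notations and assumptions}

\paragraph{Dupire's derivatives.} For a non-anticipative functional $F$, $\partial_tF(t,\xr)$ is the right derivative at $0$ of $u\mapsto F(t+u,\xr_{t\wedge\cdot})$, and $\partial_\xr F(t,\xr)$ is the derivative at $0$ of $u\mapsto F(t,\xr+u{\bf 1}_{[t,T]})$. We write $F\in\Cb^{1,2}([0,t))$ if $F$, $\partial_tF$, $\partial_\xr F$ and $\partial_\xr^2F$ are continuous for $|s-s'|+\|\xr_{s\wedge\cdot}-\xr'_{s'\wedge\cdot}\|_\infty$, and bounded on bounded sets of paths, locally uniformly in $s\in[0,t)$.

\paragraph{Assumptions.} A modulus is a concave increasing continuous function $\omega$ on $\R_+$ with $\omega(0)=0$. The first assumption does not involve $A$.

\begin{Assumption}\label{H1}
The functions $\mu$ and $\sigma>0$ are Borel, $|\mu|\le K$ and $0<\underline a\le\sigma^2\le\bar a$. For each $t$, the maps $\mu_t$ and $\sigma_t^2$ have modulus of continuity $\omega$ on $\R^2$, where $\int_0^1\omega(r)\,dr/r<\infty$.
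\end{Assumption}

As in \cite{BT}, let $\bar A_{s,t}$ be the mean of $A$ on $[s,t]$ and set
\[
m_{s,t}:=\frac1{t-s}\int_s^t(A_r-\bar A_{s,t})^2dr,\qquad \tilde m_{s,t}:=\frac1{t-s}\int_s^t(A_r-A_s)^2dr .
\]
We also put $\Delta_z\phi(x):=\phi(x+z)+\phi(x-z)-2\phi(x)$. The second assumption is used only for classical solutions. Its exponent $\beta$ is the $\beta_0$ of \cite{BT}.

\begin{Assumption}\label{H2}
There are $\beta\ge0$, $h\in[0,1]$ and $\alpha\in(0,1)$ with the following properties.

{\rm(i)} For all $s<t$, one has $0<\tilde m_{s,t}\le K(t-s)^{-\beta}m_{s,t}$ and $|A_t-A_s|\le K(t-s)^h$.

{\rm(ii)} The functions $\mu,\sigma,\ell$ are continuous, $g$ is Borel, and $|\ell_t(x)|+|g(x)|\le Ke^{K|x|}$. Moreover, with $\|z\|:=|z_1|+|z_2|^{1/(1+2h)}$,
\[
|\Delta_z\mu_t(x)|+|\Delta_z\sigma^2_t(x)|\le K\|z\|^{2\alpha},\qquad |\Delta_z\ell_t(x)|\le Ke^{K(|x|+|z|)}\|z\|^{2\alpha}.
\]
\end{Assumption}

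Usual H\"older conditions imply these bounds. Second differences have the advantage of allowing a dependence on $x_1$ when $\alpha>1/2$.

\begin{Example}
If $A$ is a non-constant polynomial, then (i) holds with $\beta=0$ and $h=1$, by the equivalence of norms on polynomials of bounded degree. Any positive H\"older exponent will then give a classical solution. For $A_t=t^2$, the exponents of \cite{BT} satisfy $\beta_3-\beta_2\ge2$, so \eqref{BTrange} fails.
\end{Example}

\subsection{Change of variables and the parametrix}\label{secpar}

Following \cite{BT}, we set
\[
Y_t:=\Ab_t\binom{X_t}{I_t},\qquad \Ab_t:=\begin{pmatrix}1&0\\A_t&-1\end{pmatrix}=\Ab_t^{-1},\qquad b_t:=\binom1{A_t},\qquad \nabla_t:=b_t\cdot D.
\]
We keep the same letters for the data composed with $\Ab_t$, and write $a:=\sigma^2$. Then \eqref{sde} is equivalent to $dY_t=b_t(\mu_t(Y_t)dt+\sigma_t(Y_t)dW_t)$, whose generator is $L_t:=\mu_t\nabla_t+\frac12a_t\nabla_t^2$. A horizontal extension of the path leaves $Y$ unchanged, and a vertical perturbation moves it along $b_t$. Hence $(\partial_t,\partial_\xr,\partial_\xr^2)$ act on a functional $u(t,Y_t)$ as $(\partial_t,\nabla_t,\nabla_t^2)$, and \eqref{ppde} becomes $(\partial_t+L_t)u+\ell=0$.

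Let $\tau\in(0,1/2]$ be small and let $\chi$ be the density of $\Nc(0,\sqrt\tau\,\Id)$. Define
\begin{gather*}
\Sigma_{s,t}:=\int_s^tb_rb_r^\top dr,\qquad \Gamma^z_{s,t}:=\int_s^ta_r(z)b_rb_r^\top dr,\\
U_{s,t}\phi(x):=\int_{\R^2}\chi(x-z)N_{\Gamma^z_{s,t}}\phi(x)\,dz,\qquad R_{s,t}:=(\partial_s+L_s)U_{s,t}.
\end{gather*}
Formally, the transition operator of $Y$ is $\sum_n\int U_{s,r_1}R_{r_1,r_2}\cdots R_{r_n,t}\,dr$. Here and below, multiple time integrals are over increasing times. Each factor $R$ contains two derivatives of a Gaussian kernel. When $m_{s,t}>0$, their cost is
\begin{equation}\label{Lambda}
\Lambda(s,t):=\frac{\tilde m_{s,t}}{(t-s)m_{s,t}}=\Sigma_{s,t}^{-1}[b_s]=-\partial_s\log\det\Sigma_{s,t}.
\end{equation}
In \cite{BT}, it is bounded by a multiple of $(t-s)^{-1-\beta_0}$. The last equality shows that its integral in $s$ is only a logarithm, whatever $A$ is. We shall split the coefficients into scales, and prove that a factor at scale $\eps$ costs $\log(1/\eps)$ after integration in time. A power $\eps^{-\beta/(1+\beta)}$ appears only when two derivatives are taken at a fixed time.

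\subsection{Main results}

For $c>0$, let $\gamma^c_{s,t}(x,\cdot)$ be the law of $(X_t,I_t)$ when $\mu=0$, $\sigma^2=c$ and $(X_s,I_s)=x$. This Gaussian law is degenerate exactly when $A$ is constant on $[s,t]$. The candidate solution of \eqref{ppde} is
\[
\vr(s,\xr):=\E\Big[g(X_T,I_T)+\int_s^T\ell_t(X_t,I_t)dt\Big],\quad\mbox{where }(X_s,I_s)=(\xr(s),I_s(\xr)).
\]

\begin{Theorem}\label{thm1}
Let Assumption \ref{H1} hold, and let $A$ be any continuous function with bounded variation.

{\rm(i)} From every $(s,x)$, the SDE \eqref{sde} has a weak solution, which is unique in law. The process $(X,I)$ is strong Markov.

{\rm(ii)} There is $C$, depending only on $T,K,\underline a,\bar a,\omega$ and $\sup|A|$, such that its transition kernel satisfies
\begin{equation}\label{aronson}
C^{-1}\gamma^{1/C}_{s,t}(x,\cdot)\le P_{s,t}(x,\cdot)\le C\gamma^{2\bar a}_{s,t}(x,\cdot),\qquad s<t,\ x\in\R^2.
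\end{equation}
In particular, it has a density if and only if $A$ is not constant on $[s,t]$.

{\rm(iii)} Suppose that $\ell$ and $g$ are bounded and Borel, with modulus $\omega$ in space. For almost every $s$, the functional $\vr(s,\cdot)$ is everywhere twice vertically differentiable, and
\[
\int_0^T\big(\|\partial_\xr\vr(s,\cdot)\|_\infty+\|\partial^2_\xr\vr(s,\cdot)\|_\infty\big)ds<\infty .
\]
Moreover, for all $s<t$ and $\xr\in D([0,T])$,
\[
\vr(s,\xr)=\vr(t,\xr_{s\wedge\cdot})+\int_s^t\big(\bar\mu\,\partial_\xr\vr+\tfrac12\bar\sigma^2\partial_\xr^2\vr+\bar\ell\big)(r,\xr_{s\wedge\cdot})\,dr .
\]
\end{Theorem}

In the next statement, $f^\circ(s,x;t,\cdot)$ is the density of $\gamma^{4\bar a}_{s,t}(x,\cdot)$.

\begin{Theorem}\label{thm2}
Let Assumptions \ref{H1} and \ref{H2} hold with $\alpha>\beta/(1+\beta)$.

{\rm(i)} There is a transition density $f$ such that $(s,\xr)\mapsto f(s,\xr(s),I_s(\xr);t,y)$ belongs to $\Cb^{1,2}([0,t))$ for every $(t,y)$, and
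\[
|\partial_{x_1}^pf(s,x;t,y)|\le C(t-s)^{-p(1+\beta)/2}f^\circ(s,x;t,y),\qquad p=0,1,2.
\]

{\rm(ii)} The functional $\vr$ belongs to $\Cb^{1,2}([0,T))$, it solves the equation in \eqref{ppde}, and
\[
(T-s)^{\frac{1+\beta}2}|\partial_\xr\vr(s,\xr)|+(T-s)^{1+\beta}\big(|\partial_t\vr|+|\partial_\xr^2\vr|\big)(s,\xr)\le Ce^{C(|\xr(s)|+|I_s(\xr)|)}.
\]
If $g$ is continuous, then
\begin{equation}\label{class}
\lim_{t\uparrow T}\vr(t,\xr)=\bar g(\xr)\quad\mbox{and}\quad|\vr(s,\xr)|\le Ce^{C(|\xr(s)|+|I_s(\xr)|)},\qquad \xr\in C([0,T]),
\end{equation}
and every $\Cb^{1,2}([0,T))$ solution satisfying \eqref{class} equals $\vr$ on $[0,T)\times C([0,T])$.
\end{Theorem}

\begin{Remark}
The hypotheses of \cite[Theorem 2.9]{BT} imply ours with $\beta=\beta_0$ and $h=\beta_2/2$. Indeed, their bound $m_{s,t}\le C(t-s)^{\beta_2}$ makes $A$ H\"older with exponent $\beta_2/2$, by Campanato's criterion. Their H\"older conditions, read componentwise as in their proofs, then give Assumption \ref{H2}(ii) for some $\alpha>\beta_0$. We have only added the continuity of $\ell$ in time, which a $\Cb^{1,2}$ solution requires. The rate $1+\beta_0$ for second derivatives is that of \cite{BT}. For first derivatives, \cite{BT} states a rate smaller than $1/2$ when $\beta_0=0$, but the heat kernel shows that $1/2$ is the correct value in that case.
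\end{Remark}

\begin{Theorem}\label{thm3}
Let $T=1$ and $\mu=0$.

{\rm(i)} Let $\beta>0$, $h\in(0,1]$ and $\alpha=\beta/(1+\beta)$. Take $\sigma=1$, $g=0$ and $\ell_t(x)=|x_2|^{2\alpha/(1+2h)}$. There is an increasing $A$ such that Assumptions \ref{H1} and \ref{H2} hold and $\partial_\xr^2\vr(0,0)$ does not exist. No $\Cb^{1,2}([0,1))$ solution of \eqref{ppde} then satisfies \eqref{class}.

{\rm(ii)} Let $\omega$ be a modulus with $\int_0^1\omega(r)\,dr/r=\infty$. There is a continuous $\sigma^2$ with values in $[1/2,1]$ and modulus $\omega$ in space for which \eqref{aronson} fails, whatever $A$ and $C$ are.

{\rm(iii)} There are a continuous non-decreasing $A$ and a uniformly continuous $\sigma:[0,1]\times\R^2\to[1,2]$ such that \eqref{sde}, started from the origin at time $0$, has two weak solutions with different laws.
\end{Theorem}

\begin{Remark}
The threshold of Theorem \ref{thm2} is thus optimal in the class of integrators defined by $(\beta,h)$. We do not claim that it is optimal for each individual $A$. Nor do we locate the critical modulus for weak uniqueness alone, which lies between uniform continuity and Dini continuity.
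\end{Remark}

\section{Proofs}\label{sec3}

Except in the proof of Theorem \ref{thm3}, we work in the variables of Section \ref{secpar}. In Sections \ref{s31}--\ref{s33}, a constant $C$ without subscript does not depend on $\tau$, on the number of factors in a product, or on their times and scales. When Assumption \ref{H2} is not in force, we take $h=0$.

\subsection{A priori estimates}\label{s31}

Let $\Gc$ be the set of entire functions on $\Cb^2$ such that $|\phi(x+\ii y)|\le c\exp(c|x|+c|y|^2)$ for some $c$. If $G\sim\Nc(0,\Gamma)$ and $v$ is in the range of $\Gamma$, a shift of contour gives
\begin{equation}\label{shift}
|\E\phi(G)|\le e^{\Gamma^{-1}[v]/2}\,\E|\phi(G-\ii v)|,\qquad\phi\in\Gc.
\end{equation}
If $\Gamma>0$ and $\phi$ is Borel on $\R^2$ with exponential growth, then $N_\Gamma\phi\in\Gc$ and
\begin{equation}\label{moll}
|N_\Gamma\phi(x+\ii y)|\le e^{\Gamma^{-1}[y]/2}N_\Gamma|\phi|(x).
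\end{equation}
For $\eps\in[0,\tau]$, put $B_\eps(r):=\Ab_r\,{\rm diag}(\eps,\eps^{1+2h})\Ab_r^\top$. Thus
\begin{equation}\label{B}
B_\eps(r)[\zeta]=\eps(b_r\cdot\zeta)^2+\eps^{1+2h}\zeta_2^2,\qquad C^{-1}\eps^3\Id\le B_\eps(r)\le C\eps\,\Id.
\end{equation}

We use scales $\tau_j$ and amplitudes $\delta_j$. Set $\tau_0:=\tau$ and $\delta_0:=\omega(\tau^{1/4})+\tau^{1/4}$. For $j\ge1$, we make one of two choices, the second being available under Assumption \ref{H2}:
\[
{\rm(D)}\quad\tau_j:=\tau^{2^j},\ \ \delta_j:=\omega(\sqrt{\tau_{j-1}});\qquad\qquad{\rm(H)}\quad\tau_j:=2^{-j}\tau,\ \ \delta_j:=\tau_j^\alpha.
\]
Since $\omega(r)\log(1/r)\le2\int_r^{\sqrt r}\omega(u)\,du/u$, both choices satisfy
\begin{equation}\label{small}
\sum_{j\ge0}\delta_j\log(1/\tau_j)\longrightarrow0\quad\mbox{as }\tau\to0.
\end{equation}
At time $r$, we decompose a continuous function as $\phi=\sum_j\phi^j$, where $\phi^0:=N_{B_\tau(r)}\phi$ and
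\[
\phi^j:=N_{B_{\tau_j}(r)}\big(\phi-N_{B_{\tau_{j-1}}(r)-B_{\tau_j}(r)}\phi\big),\qquad j\ge1.
\]
Note that $N_\Gamma\phi-\phi=\frac12\E\Delta_G\phi$ for $G\sim\Nc(0,\Gamma)$. By \eqref{moll}, the functions $\phi=a_r$ and $\phi=\mu_r$ therefore satisfy
\begin{equation}\label{pieces}
|\phi^j(x+\ii y)|\le C\delta_j\exp\big(\tfrac12B_{\tau_j}(r)^{-1}[y]\big),\qquad j\ge1.
\end{equation}
In case (D), this also holds for the data $\ell_r$ and $g$ of Theorem \ref{thm1}(iii). In case (H), it holds for $\ell_r$ with an additional factor $e^{C|x|}$.

Let $\hat\chi$ be the density of $\Nc(0,2\sqrt\tau\,\Id)$. We call an operator on $\Gc$ \emph{elementary on $(r,r')$ at scale $\eps$} if it has the form
\[
\Rc\phi(x)=\sum_{p=0}^2\tau^{\frac p2-1}\int c_p(z,x)\,\nabla_r^pN_{\Gamma^z_{r,r'}}\phi(x)\,dz,
\]
where $c_p(z,\cdot)$ is entire and $|c_p(z,x+\ii y)|\le\hat\chi(x-z)\exp(B_\eps(r)^{-1}[y])$.

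\begin{Lemma}\label{elem}
For small $\tau$, one has $R_{r,r'}=\sum_jR^j_{r,r'}$, where $R^j_{r,r'}/(C\delta_j)$ is elementary at scale $\tau_j$. For $p=0,1,2$, the operator $\tau^{p/2-1}\nabla_r^pU_{r,r'}/C$ is elementary at scale $\tau$.
\end{Lemma}

\begin{proof}
Write $\chi=\chi(x-z)$. In $R_{r,r'}$, the coefficients of $\nabla_r^pN_{\Gamma^z_{r,r'}}\phi$ for $p=2,1,0$ are
\[
\tfrac12(a_r(x)-a_r(z))\chi,\qquad a_r(x)\nabla_r\chi+\mu_r(x)\chi,\qquad\tfrac12a_r(x)\nabla_r^2\chi+\mu_r(x)\nabla_r\chi.
\]
We define $R^j$ by replacing $a_r(x),\mu_r(x)$ by $a^j_r(x),\mu^j_r(x)$, keeping the term $a_r(z)$ in $R^0$ only. By \eqref{B}, for $\tau$ small and $\eps\le\tau$, one has $|y|^2/\sqrt\tau\le\frac12B_\eps(r)^{-1}[y]$. Hence
\[
(1+\tau^{-1/4}|x|)\,|\nabla_r^p\chi(x+\ii y)|\le C\tau^{-p/4}\hat\chi(x)\exp\big(\tfrac12B_\eps(r)^{-1}[y]\big).
\]
By \eqref{moll} and the concavity of $\omega$,
\[
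|a^0_r(x+\ii y)-a_r(z)|\le C\omega(\tau^{1/4})(1+\tau^{-1/4}|x-z|)\exp\big(\tfrac12B_\tau(r)^{-1}[y]\big).
\]
These two bounds, \eqref{moll} and \eqref{pieces} give both claims.
\end{proof}

Now fix times $r_0<\dots<r_{n+1}$, scales $\eps_0,\dots,\eps_n\in(0,\tau]$ and $\eps_{n+1}\in[0,\tau]$. We abbreviate
\[
b_k:=b_{r_k},\qquad\Sigma_k:=\Sigma_{r_k,r_{k+1}},\qquad\Sigma:=\Sigma_{r_0,r_{n+1}},\qquad B_k:=B_{\eps_k}(r_k).
\]
For $\xi=(\xi_0,\dots,\xi_n)\in(\R^2)^{n+1}$, put $\xi_{n+1}:=0$, $\zeta_k:=\xi_{k-1}-\xi_k$ and
\[
\Ec(\xi):=\sum_{k=1}^{n+1}\Ec_k,\qquad\Ec_k:=\Sigma_{k-1}[\xi_{k-1}]+B_k[\zeta_k].
\]
One may think of $\xi_k$ as the frequency carried between times $r_k$ and $r_{k+1}$. Numbers $q_0,\dots,q_n\ge1/\tau$ are called \emph{admissible} if
\begin{equation}\label{adm}
\sum_k\frac{(b_k\cdot\xi_k)^2}{q_k}\le C\Ec(\xi)\qquad\mbox{for all }\xi.
\end{equation}

\begin{Lemma}\label{cauchy}
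Let $\Rc_k$ be elementary on $(r_k,r_{k+1})$ at scale $\eps_k$. Let $(q_k)$ be admissible, $\phi\in\Gc$ and $F:=\Rc_0\cdots\Rc_n\phi$.

{\rm(a)} If $\eps_{n+1}=0$, then $|F|\le C^{n+1}(\prod_kq_k)\,N_{2\bar a\Sigma}|\phi|$ on $\R^2$.

{\rm(b)} If $\eps_{n+1}>0$ and $|\phi(x+\ii y)|\le\exp(c|x|+B_{n+1}^{-1}[y])$, then $|F(x)|\le C_cC^{n+1}(\prod_kq_k)\,e^{c|x|}$.

The same holds for $\Rc_0=U_{r_0,r_1}$, with the index $k=0$ omitted from \eqref{adm} and from the products.
\end{Lemma}

\begin{proof}
Fix the integration variable $z_k$ and the order $p_k$ in each $\Rc_k$, and call $c^k$ the corresponding coefficient. Let $G_k\sim\Nc(0,\Gamma^{z_k}_{r_k,r_{k+1}})$ be independent. The contribution to $F(x)$ is $\prod_k\tau^{p_k/2-1}$ times $\partial_{w_0}^{p_0}\cdots\partial_{w_n}^{p_n}\Psi(0)$, where
\[
\Psi(w):=\E\Big[\phi(x_{n+1})\prod_{k=0}^nc^k(z_k,x_k)\Big],\qquad x_k:=x+\sum_{l<k}(G_l+w_lb_l).
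\]
Since $\tau^{p/2-1}q_k^{p/2}\le q_k$, Cauchy's formula bounds it by $2^{n+1}\prod_kq_k$ times the average of $|\Psi|$ over the torus $\{|w_k|=q_k^{-1/2}\}$.

Take $w$ on this torus. By \eqref{adm}, the linear form $\xi\mapsto\sum_k{\rm Im}(w_k)\,b_k\cdot\xi_k$ is bounded by $(C(n+1)\Ec(\xi))^{1/2}$. It is therefore represented, through the bilinear form of $\Ec$, by some $\xi^*$ with $\Ec(\xi^*)\le C(n+1)$. With $y_0:=0$ and $y_k:=B_k\zeta_k^*$, this means that
\[
{\rm Im}(w_k)\,b_k=\Sigma_k\xi_k^*+y_{k+1}-y_k,\qquad0\le k\le n.
\]
Apply \eqref{shift} to each $G_k$ with $v=\Sigma_k\xi_k^*$. This costs at most $\exp(\Sigma_k[\xi_k^*]/2\underline a)$ for each $k$, and turns the imaginary part of $x_k$ into $y_k$. Note that $B_k^{-1}[y_k]=B_k[\zeta_k^*]$, and that $y_{n+1}=0$ in case (a). Put $\psi:=|\phi|$ in case (a) and $\psi:=e^{c|\cdot|}$ in case (b). We obtain
\[
|\Psi(w)|\le e^{C\Ec(\xi^*)}\,\E\Big[\psi({\rm Re}\,x_{n+1})\prod_{k=0}^n\hat\chi({\rm Re}\,x_k-z_k)\Big].
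\]
The law of $G_k$ is at most $(\bar a/\underline a)\Nc(0,\bar a\Sigma_k)$, which does not depend on $z_k$. Hence
\[
\int|\Psi(w)|\,dz_0\cdots dz_n\le C^{n+1}N_{\bar a\Sigma}\psi(x+u),\qquad u:=\sum_k{\rm Re}(w_k)\,b_k.
\]
Testing \eqref{adm} with $\xi_0=\dots=\xi_n$ gives $uu^\top\le C(n+1)(\Sigma+B_{n+1})$. In particular $|u|^2\le C(n+1)$, which proves (b). In case (a), $u$ is in the range of $\Sigma$ and $\Sigma^{-1}[u]\le C(n+1)$. We conclude by the inequality
\begin{equation}\label{gshift}
\Nc(u,\Gamma)\le2e^{\Gamma^{-1}[u]/2}\Nc(0,2\Gamma).
\end{equation}
For $\Rc_0=U_{r_0,r_1}$, the same argument applies with $w_0=0$.
\end{proof}

\subsection{Convergence of the parametrix series}\label{s32}

We construct admissible families with controlled time integrals. Let $\nu(k)$ be the exponent of $2$ in the integer $k$, and set $J_k:=\log_2(1/\eps_k)+\nu(k)\ge1$ whenever $k\ge1$ and $\eps_k>0$. From \eqref{B} and $\sum_{k\le n}\nu(k)\le n$, we get
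\begin{equation}\label{J}
|\zeta_k|^2\le C8^{J_k}\Ec_k,\qquad\prod_{k=1}^nJ_k\le e^n\prod_{k=1}^n\log_2(1/\eps_k).
\end{equation}
The term $\nu(k)$ ensures that any $d$ consecutive indices include one with $2^{J_k}\ge d+1$.

A \emph{block} is a pair $H=(l,m)$ with $0\le l<m\le n+1$. We write
\[
|H|:=m-l,\qquad J_H:=\max_{l<k<m}J_k,\qquad c_H:=\prod_{l<k<m}256J_k,\qquad\Ec_H:=\sum_{l<k\le m}\Ec_k,
\]
with $J_H=c_H=1$ if $|H|=1$. In all cases $|H|\le2^{J_H}$.

\begin{Lemma}\label{tree}
Let $H=(l,m)$ be a block, and let $Q$ be zero or a positive definite matrix. There are Borel functions $q_l,\dots,q_{m-1}\ge1/\tau$ of $(r_l,\dots,r_m)$ such that
\begin{gather}
\sum_{l\le k<m}\frac{(b_k\cdot\xi_k)^2}{q_k}\le C\Ec_H+\sum_{l\le k<m}Q[\xi_k],\label{t1}\\
e^{-(r_m-r_l)/\tau}\int\prod_{l<k<m}q_k\;dr_{l+1}\cdots dr_{m-1}\le c_H.\label{t2}
\end{gather}
Let $F_H(r_l,r_m,Q)$ be the left-hand side of \eqref{t2} with $q_l$ included in the product. If $Q>0$, then
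\begin{equation}\label{t3}
\int_u^{r_m}F_H(r,r_m,Q)\,dr\le c_H\Big(J_H+\log\frac{\det(Q+\Sigma_{u,r_m})}{\det Q}\Big),\qquad u<r_m.
\end{equation}
\end{Lemma}

\begin{proof}
The construction is recursive. If $|H|=1$, set $q_l:=1/\tau+(Q+\Sigma_l)^{-1}[b_l]$. Otherwise, let $k$ be the first index in $(l,m)$ with $J_k=J_H$. Apply the construction to the two children $H'=(l,k)$ and $H''=(k,m)$, both with the matrix
\[
Q':=2^{-8J_H}(Q+\Sigma_H),\qquad\Sigma_H:=\Sigma_{r_l,r_m}.
\]
The $q_k$ are non-increasing functions of $Q$. If $Q=0$ and $\Sigma_H$ is singular, we work in the range of $\Sigma_H$. It contains $b_r$ for all $r\in[r_l,r_m]$, and $Q'$ is positive definite on it.

(i) We prove \eqref{t1}. Let $Q_k$ be the matrix received by the leaf $(k,k+1)$. Then
\[
\frac{(b_k\cdot\xi_k)^2}{q_k}\le(Q_k+\Sigma_k)[\xi_k],\qquad Q_k\le Q+\sum_S2^{-8J_S}\Sigma_S,
\]
where $S$ runs over the strict ancestors of this leaf. If $(i,i+1)$ is any leaf of $S$, then \eqref{J} gives $|\xi_k-\xi_i|^2\le C|S|8^{J_S}\Ec_S$. Consequently,
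\[
\Sigma_S[\xi_k]\le2\sum_i\big(\Sigma_i[\xi_i]+\Sigma_i[\xi_k-\xi_i]\big)\le C|S|8^{J_S}\Ec_S.
\]
After summation over its $|S|$ leaves, $S$ contributes at most $C|S|^22^{-5J_S}\Ec_S\le C|S|^{-3}\Ec_S$. The blocks $S$ in which a given $\Ec_k$ occurs are nested and have distinct lengths. This yields \eqref{t1}.

(ii) We prove \eqref{t3} by induction on $|H|$. For a leaf, it follows from
\[
(Q+\Sigma_{r,r_m})^{-1}[b_r]=-\partial_r\log\det(Q+\Sigma_{r,r_m}).
\]
Otherwise, put $J:=J_H$ and call $D$ the logarithm in \eqref{t3}. Cut $[u,r_m]$ into at most $1+D/J$ intervals, on each of which $\log\det(Q+\Sigma_{\cdot,r_m})$ varies by at most $J$. Let $[u_1,u_2]$ be one of them and set $Q_1:=2^{-8J}(Q+\Sigma_{u_2,r_m})$. Then $Q'\ge Q_1$ when $r_l\in[u_1,u_2]$.

If $M\ge M'>0$ and $\det M\le e^J\det M'$, then $M\le e^JM'$. It follows that $\Sigma_{u_1,r_m}\le e^J2^{8J}Q_1$, and so
\[
\log\frac{\det(Q_1+\Sigma_{u_1,r_m})}{\det Q_1}\le2\log(1+e^J2^{8J})\le15J.
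\]
By the induction hypothesis for the two children,
\[
\int_{u_1}^{u_2}F_H(r,r_m,Q)\,dr\le\int_{u_1}^{r_m}F_{H''}(\rho,r_m,Q_1)\int_{u_1}^\rho F_{H'}(r,\rho,Q_1)\,dr\,d\rho\le(16J)^2c_{H'}c_{H''}=Jc_H.
\]
Summing over the intervals gives \eqref{t3}.

(iii) Inequality \eqref{t2} is clear for a leaf. In general, apply \eqref{t2} to $H'$, and then \eqref{t3} to $H''$ with $u=r_l$. Since $\Sigma_H\le2^{8J_H}Q'$, this gives the bound $16J_Hc_{H'}c_{H''}\le c_H$.
\end{proof}

For a word $\jb=(j_1,\dots,j_n)$ of non-negative integers, define
\[
\Phi^\jb_{r_1,t}:=\int R^{j_1}_{r_1,r_2}\cdots R^{j_n}_{r_n,t}\,dr_2\cdots dr_n,\qquad U^\jb_{s,t}:=\int_s^tU_{s,r}\Phi^\jb_{r,t}\,dr,\qquad\pi_\jb:=\prod_{k=1}^nC\delta_{j_k}\log(1/\tau_{j_k}),
\]
with $C$ large enough. For the empty word, $\Phi^\emptyset:=0$, $U^\emptyset:=U$ and $\pi_\emptyset:=1$. By \eqref{small},
\begin{equation}\label{pi}
\sum_{\jb\ne\emptyset}\pi_\jb\longrightarrow0\quad\mbox{as }\tau\to0.
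\end{equation}
We write $\|\phi\|_c:=\sup_{\R^2}e^{-c|x|}|\phi(x)|$. We say that an entire function $\phi$ is \emph{of type $(t,\eps,c)$} if $|\phi(x+\ii y)|\le\exp(c|x|+B_\eps(t)^{-1}[y])$. Every $\phi\in\Gc$ is a multiple of such a function, for some $\eps\in(0,\tau]$ and $c\ge0$.

\begin{Proposition}\label{series}
For $\phi\in\Gc$,
\begin{equation}\label{s1}
|U^\jb_{s,t}\phi|\le Ce^{(t-s)/\tau}\pi_\jb\,N_{2\bar a\Sigma_{s,t}}|\phi|.
\end{equation}
If $\phi$ is of type $(t,\eps,c)$, then
\begin{equation}\label{s2}
\int_0^t\Big(\|\Phi^\jb_{s,t}\phi\|_c+\sum_{p=0}^2\|\nabla_s^pU^\jb_{s,t}\phi\|_c\Big)ds\le C_{c,\tau}\,\pi_\jb\log(1/\eps).
\end{equation}
\end{Proposition}

\begin{proof}
For \eqref{s1}, combine Lemmas \ref{elem} and \ref{cauchy}(a) with Lemma \ref{tree} for $H=(0,n+1)$ and $Q=0$, and then use \eqref{J}.

For \eqref{s2}, let $\eps_{n+1}=\eps$. By Lemmas \ref{elem} and \ref{cauchy}(b) and by \eqref{J}, it suffices to find an admissible family with
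\[
\int q_0\cdots q_n\,dr_0\cdots dr_n\le e^{T/\tau}\prod_{k=1}^{n+1}CJ_k.
\]
Put $k_0:=n+1$. Let $k_{i+1}$ be the largest $k\in[1,k_i)$ such that $J_k>J_{k_i}$; if there is none, set $k_{i+1}:=0$ and stop. Apply Lemma \ref{tree} to each block $H=(k_{i+1},k_i)$ with $Q=2^{-8J}\Id$, where $J:=J_{k_i}$.

If $k_{i+1}\le k<k_i$, then $J_l\le J$ for all $l>k$, so that $n+1-k\le2^J$. Since $\xi_k=\sum_{l>k}\zeta_l$, we obtain
\[
Q[\xi_k]\le C2^{-5J}(n+1-k)\Ec\le C(n+1-k)^{-4}\Ec.
\]
The family is thus admissible by \eqref{t1}. We integrate block by block, from left to right, using \eqref{t3} with $u=0$. Apart from the exponential weight, the block $H$ contributes at most $Cc_HJ_{k_i}$, as required.
\end{proof}

\begin{Proposition}\label{ident}
Let $\tau$ be small and $\phi\in\Gc$. Every weak solution with $Y_s=x$ satisfies
\[
\E\phi(Y_t)=u(s,x):=\sum_\jb U^\jb_{s,t}\phi(x).
\]
Moreover, $u(s,x)=u(s',x)+\int_s^{s'}L_ru(r,x)\,dr$ for $s<s'\le t$.
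\end{Proposition}

\begin{proof}
Each $U^\jb_{s,t}\phi$ is smooth in space and absolutely continuous in $s$, with derivatives of exponential growth. It satisfies
\[
(\partial_s+L_s)U^\jb_{s,t}\phi=\sum_{j\ge0}\Phi^{(j,\jb)}_{s,t}\phi-\Phi^\jb_{s,t}\phi.
\]
Its value at $s=t$ is $\phi$ for the empty word and $0$ otherwise. By \eqref{pi} and \eqref{s2}, the terms on the right are absolutely summable in the norm $\int_0^t\|\cdot\|_c\,ds$, and their sum over $\jb$ is zero. Together with \eqref{s1} and \eqref{s2}, this proves the second claim. For the first, apply It\^o's formula to each $U^\jb_{r,t}\phi(Y_r)$, take expectations and sum. This is legitimate because $\sup_r\E e^{c|Y_r|}<\infty$ for every $c$.
\end{proof}

\subsection{$C^2$-regularity}\label{s33}

We begin with a property of H\"older continuous integrators.

\begin{Lemma}\label{osc}
Suppose that $A$ is non-constant on $[s,t]$ and that $|A_r-A_{r'}|\le K'|r-r'|^h$ on this interval, with $h\in[0,1]$. Then
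\[
\mathop{\rm osc}_{[s,t]}A\le64K'\Lambda(s,t)^{-h},\qquad\Lambda(s,t)^{1+2h}\le\frac{(64K')^2}{(t-s)m_{s,t}}.
\]
\end{Lemma}

\begin{proof}
Call $o$ the oscillation. The case $h=0$ is immediate, so let $h>0$. We have $|A-\bar A_{s,t}|\ge o/2$ at some point, and hence $|A-\bar A_{s,t}|\ge o/4$ on a subinterval of length $(o/4K')^{1/h}$. Thus $(t-s)m_{s,t}\ge\frac{o^2}{16}(o/4K')^{1/h}$. Both claims now follow from $\Lambda(s,t)(t-s)m_{s,t}=\tilde m_{s,t}\le o^2$.
\end{proof}

In the rest of this subsection, the hypotheses of Theorem \ref{thm2} hold, we use the scales (H), and $r_{n+1}-r_0\le\tau$. Fix $\theta\in(\frac\beta{1+\beta},\alpha)$. Put $\kappa(\tau):=1$, $\kappa(\eps):=\eps^{-\theta}$ for $0<\eps<\tau$, and $\kappa_l:=\kappa(\eps_l)$. With the convention $1/0=\infty$, define
\[
M_{k,l}:=\min\{\Lambda(r_k,r_l),1/\eps_l\}\ \ge1/\tau,\qquad k<l.
\]
If $\eps_l=\tau$, then $M_{k,l}=1/\tau$. In general $M_{k,l}\le C\eps_l^{-\theta}(r_l-r_k)^{-(1+\beta)(1-\theta)}$, and $(1+\beta)(1-\theta)<1$. So, whenever $\eps_l>0$,
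\begin{equation}\label{M}
(r_l-r_k)M_{k,l}\le C\kappa_l,\qquad\int_{r_k}^{(r_k+\tau)\wedge T}M_{k,l}\,dr_l\le C\kappa_l.
\end{equation}

\begin{Lemma}\label{point}
The numbers $\displaystyle\hat q_k:=\max_{k<l\le n+1}4^{l-k}M_{k,l}\prod_{k<i<l}\kappa_i$, $0\le k\le n$, are admissible.
\end{Lemma}

\begin{proof}
Fix $k$. Let $m$ be the first $l>k$ such that $\Lambda(r_k,r_l)\le1/\eps_l$, and $m:=n+2$ if there is none. We write $\xi_k=\xi_{m-1}+\sum_{k<l<m}\zeta_l$.

For $k<l<m$, one has $M_{k,l}=1/\eps_l$. By Lemma \ref{osc}, the oscillation of $A$ on $[r_k,r_l]$ is at most $C\eps_l^h$. In view of \eqref{B}, this gives
\begin{equation}\label{zeta}
(b_r\cdot\zeta_l)^2\le CM_{k,l}\Ec_l,\qquad r\in[r_k,r_l].
\end{equation}

If $m=n+2$, then $\xi_{m-1}=0$. Otherwise, \eqref{Lambda} yields $(b_k\cdot\xi_{m-1})^2\le M_{k,m}\Sigma_{r_k,r_m}[\xi_{m-1}]$. On each interval $(r_i,r_{i+1})$, we write $\xi_{m-1}=\xi_i-\sum_{i<l<m}\zeta_l$. Minkowski's inequality in $L^2(r_k,r_m)$, followed by \eqref{zeta} and \eqref{M}, gives
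\[
\Sigma_{r_k,r_m}[\xi_{m-1}]^{\frac12}\le\sum_{k\le i<m}\Sigma_i[\xi_i]^{\frac12}+\sum_{k<l<m}\Sigma_{r_k,r_l}[\zeta_l]^{\frac12}\le C\Big(\prod_{k<i<m}\kappa_i\Big)^{\frac12}\sum_{k<l\le m}\Ec_l^{\frac12}.
\]
In both cases, $|b_k\cdot\xi_k|\le C\hat q_k^{1/2}\sum_{l>k}2^{k-l}\Ec_l^{1/2}$. Young's convolution inequality now gives \eqref{adm}.
\end{proof}

Let $\hat\pi_\jb:=\pi_\jb\prod_kC\kappa(\tau_{j_k})$. Since $\theta<\alpha$, we have $\sum_j\delta_j\kappa(\tau_j)\log(1/\tau_j)\to0$ as $\tau\to0$. Therefore $\sum_\jb\hat\pi_\jb<\infty$ for small $\tau$.

\begin{Proposition}\label{C2}
Let $p\in\{0,1,2\}$. For $\phi\in\Gc$ and $0<t-s\le\tau$,
\begin{equation}\label{c1}
|\nabla_s^pU^\jb_{s,t}\phi|\le C\hat\pi_\jb\,(t-s)^{-1-\beta}N_{2\bar a\Sigma_{s,t}}|\phi|.
\end{equation}
If $(\phi_t)$ is a measurable family and each $\phi_t$ is of type $(t,\eps,c)$, then, for every $s$,
\begin{equation}\label{c2}
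\int_s^{(s+\tau)\wedge T}\|\nabla_s^pU^\jb_{s,t}\phi_t\|_c\,dt\le C_c\,\hat\pi_\jb\,\kappa(\eps).
\end{equation}
\end{Proposition}

\begin{proof}
Let $r_0=s$ and $r_{n+1}=t$. Take $\eps_{n+1}=0$ for \eqref{c1} and $\eps_{n+1}=\eps$ for \eqref{c2}. Given \emph{marks} $0=k_0<\dots<k_d=n+1$, we put $q_k:=\hat q_k$ at the marks $k\le n$. At the other indices, we use Lemma \ref{tree} in the blocks $(k_i,k_{i+1})$, with $Q=0$. This family is admissible. For fixed marked times, \eqref{t2} shows that the integral of the product of the unmarked $q_k$ is at most $e\prod_{k=1}^n256J_k$. We choose the marks according to the times, and sum over the $2^n$ possible sets of marks.

(i) For \eqref{c2}, let $k_{i+1}$ be the first maximizer in the definition of $\hat q_{k_i}$. Then
\[
\prod_{i<d}\hat q_{k_i}=4^{n+1}\prod_{l\text{ unmarked}}\kappa_l\ \prod_{i<d}M_{k_i,k_{i+1}}.
\]
We integrate the unmarked times first, and then $r_{k_d},\dots,r_{k_1}$ in this order by means of \eqref{M}. The result is at most $C^{n+1}\kappa(\eps)\prod_{k=1}^n\kappa_kJ_k$. Lemmas \ref{elem} and \ref{cauchy}(b) and \eqref{J} give \eqref{c2}.

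(ii) For \eqref{c1}, start from the same marks. Let $i$ be the first index such that $r_{k_{i+1}}-r_{k_i}\ge(t-s)/(n+1)$, and erase all marks strictly between $k_i$ and $n+1$. By Assumption \ref{H2}(i),
\[
\hat q_{k_i}\le K4^{n+1-k_i}\Big(\frac{n+1}{t-s}\Big)^{1+\beta}\prod_{k_i<l\le n}\kappa_l.
\]
The earlier marks are treated as in (i). The integral over $r_1,\dots,r_n$ is therefore at most $C^{n+1}(t-s)^{-1-\beta}\prod_{k=1}^n\kappa_kJ_k$, and we conclude by Lemma \ref{cauchy}(a).
\end{proof}

\subsection{Proofs of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm1}]
We use the scales (D).

(i) We recall three facts from \cite[Sections 6.1 and 6.2]{SV}. A martingale problem whose coefficients are bounded, Borel and continuous in space has a solution. It is well posed if the one-dimensional marginals are unique for every starting point. In that case the solution is strong Markov. The marginals are unique by Proposition \ref{ident}, since $\Gc$ contains the Gaussian mollifications of all bounded continuous functions.

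(ii) The upper bound follows from Proposition \ref{ident} and \eqref{s1}, applied to mollifications of non-negative functions. By the Chapman--Kolmogorov equation, it suffices to prove the lower bound for $t-s\le\tau$.

Let $V$ be the range of $\Sigma:=\Sigma_{s,t}$ and let $O:=\{v\in V:\Sigma^{-1}[v]<1\}$. Let $\lambda$ be the Lebesgue measure on $x+V$, normalized by $\lambda(x+O)=1$. For $\phi\ge0$, we have $U_{s,t}\phi\ge(\underline a/\bar a)N_{\underline a\Sigma}\phi$. By \eqref{s1} and \eqref{pi}, we can fix $\tau$ so small that
\begin{equation}\label{diag}
P_{s,t}(x,\cdot)\le C\lambda,\qquad\mbox{and}\qquad P_{s,t}(x,\cdot)\ge C^{-1}\lambda\ \mbox{ on }x+O.
\end{equation}

We leave the diagonal by the usual change of measure. For $v\in V$, put $\eta_r:=b_r\cdot\Sigma^{-1}v$ and $y_r:=\int_s^rb_u\eta_u\,du$. Then $y_t=v$ and $\int_s^t\eta_r^2dr=\Sigma^{-1}[v]$. For $k=1,2$, let $Z_k$ be the stochastic exponential of $k\int_s^\cdot\eta_r\sigma_r(Y_r)^{-1}dW_r$ at time $t$. Under $Z_k\cdot\P$, the process $Y-ky$ solves the equation with coefficients $(\mu_r,\sigma_r)(\cdot+ky_r)$. These satisfy Assumption \ref{H1} with the same constants, so \eqref{diag} applies to it. Moreover $Z_1^2\le Z_2\exp(\Sigma^{-1}[v]/\underline a)$. For a Borel set $S\subset x+v+O$, we deduce that
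\[
C^{-2}\lambda(S)^2\le\E[Z_1{\bf 1}_S(Y_t)]^2\le\P[Y_t\in S]\,\E[Z_1^2{\bf 1}_S(Y_t)]\le Ce^{\Sigma^{-1}[v]/\underline a}\lambda(S)\,\P[Y_t\in S].
\]
As $v\in V$ is arbitrary, this is the lower bound.

(iii) Write $u(s)=\sum_j\big(P_{s,T}g^j+\int_s^TP_{s,t}\ell_t^j\,dt\big)$ and expand each term by Proposition \ref{ident}. The resulting series converges uniformly by \eqref{s1}. By \eqref{pieces}, \eqref{small} and \eqref{s2} with $c=0$, the series of its derivatives $\nabla_s$ and $\nabla_s^2$ converge absolutely in the norm $\int_0^T\|\cdot\|_\infty ds$. In particular, they converge uniformly in space for almost every $s$. The integrated equation follows from Proposition \ref{ident} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We use the scales (H), with $\tau$ small and fixed.

\emph{Step 1: terminal data.} For $\phi\in\Gc$, each $\nabla_s^pU^\jb_{s,t}\phi(x)$ is continuous in $(s,x)$. By \eqref{c1}, so is $\nabla_s^pP_{s,t}\phi(x)$ for $0<t-s\le\tau$, and
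\begin{equation}\label{step1}
|\nabla_s^pP_{s,t}\phi|\le C(t-s)^{-1-\beta}N_{2\bar a\Sigma_{s,t}}|\phi|,\qquad p=0,1,2.
\end{equation}
Let $\phi$ be Borel with exponential growth. Its Gaussian mollifications converge to it almost everywhere, under a common exponential bound. Since $\Sigma_{s,t}>0$, inequality \eqref{step1} shows that the corresponding derivatives converge locally uniformly. Hence the continuity, the bound \eqref{step1} and the integrated equation of Proposition \ref{ident} extend to $\phi$. The coefficients being continuous, $(\partial_s+L_s)P_{s,t}\phi=0$ holds at every point.

\emph{Step 2: the density.} Let $\phi_{y,\epsilon}$ be the density of $\Nc(y,\epsilon\,\Id)$. For fixed times, the integrand of $U^\jb_{s,t}\phi_{y,\epsilon}(x)$ depends on $(y,\epsilon)$ only through the densities of $\Nc(y,\Gamma^z_{r_n,t}+\epsilon\,\Id)$, where $\Gamma^z_{r_n,t}\ge\underline a\Sigma_{r_n,t}>0$. It is thus continuous on $\R^2\times[0,1]$. The bounds used for \eqref{s1} dominate it uniformly in $(y,\epsilon)$. Hence $f(s,x;t,y):=\lim_{\epsilon\to0}P_{s,t}\phi_{y,\epsilon}(x)$ exists for every $y$. It is a transition density, and is bounded by $C$ times the density of $\Nc(x,2\bar a\Sigma_{s,t})$.

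By bounded convergence, $f(s,\cdot;t,y)=P_{s,t'}f(t',\cdot;t,y)$ for all $s<t'<t$ and all $y$. Step 1, with $t'=s+\frac12\min(\tau,t-s)$, gives the regularity in (i) and the bound for $p=2$. For $p=1$, we use Taylor's formula in the form
\[
|\nabla_sf(x)|\le\sup_{|w|\le d}\big(2d^{-1}f+d\,|\nabla_s^2f|\big)(x+wb_s),\qquad d:=(t-s)^{(1+\beta)/2}.
\]
Since $\Sigma_{s,t}^{-1}[wb_s]\le d^2\Lambda(s,t)\le K$, the bound follows from \eqref{gshift}.

\emph{Step 3: the source term.} Fix $s_0<T$ and put $t_1:=(s_0+\tau/2)\wedge T$. For $s$ near $s_0$, the Markov property gives
\[
u(s)=P_{s,t_1}u(t_1)+\sum_{j}\sum_\jb\int_s^{t_1}U^\jb_{s,t}\ell_t^j\,dt.
\]
As $u(t_1)$ has exponential growth, the first term is covered by Steps 1 and 2. We have $\sum_j\tau_j^{\alpha-\theta}<\infty$. By \eqref{pieces} and \eqref{c2}, the double series and its first two derivatives along $b_s$ therefore converge in $\|\cdot\|_c$ for some $c$, uniformly in $s$. Its terms and their derivatives are continuous in $(s,x)$. By Proposition \ref{ident} and Fubini's theorem, $(\partial_s+L_s)u=-\ell$ in integrated form, and then everywhere by continuity. This proves the regularity and the estimates in (ii).

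\emph{Step 4: uniqueness.} Since the coefficients are bounded, $\sup_r|Y_r|$ has all exponential moments, and \eqref{class} follows. Consider another solution satisfying \eqref{class}. Freeze the path before time $s$ and continue it by a solution of \eqref{sde}. By the functional It\^o formula \cite[Theorem 4.1]{CF}, the other solution plus $\int_s^\cdot\bar\ell\,dr$ is a local martingale on $[s,T)$. It is dominated by an integrable variable, by \eqref{class}. Taking expectations and letting the time tend to $T$ identifies it with $\vr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We return to the variables $(X,I)$.

(i) Define $h'>h$ by $1+2h'=(1+\beta)(1+2h)$. Choose $d_k\in(0,1]$ such that $\eps_k:=d_k^{1+\beta}$ satisfies $d_{k+1}\le\eps_k\le d_k/4$. Let $A_0=0$ and
\[
\dot A_r:=r^{h-1}\ \mbox{ on }\bigcup_k[\eps_k,2\eps_k],\qquad\dot A_r:=r^{h'-1}\ \mbox{ elsewhere}.
\]
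Then $r^{h'-1}\le\dot A_r\le r^{h-1}$, so $A$ is increasing and $h$-H\"older.

We check Assumption \ref{H2}(i). If $\dot A\ge\varsigma$ on a subinterval of $[s,t]$ of length $d$, then $(t-s)m_{s,t}\ge\varsigma^2d^3/12$. When $t\ge2s$, this gives $(t-s)m_{s,t}\ge t^{1+2h'}/C$, and Lemma \ref{osc} yields $\Lambda(s,t)\le Ct^{-1-\beta}$. When $t<2s$, we apply Lemma \ref{osc} with exponent $1$ and $K'=Ct^{h-1}$, and obtain
\[
\Lambda(s,t)^3\le Ct^{-2(h'-h)}(t-s)^{-3}\le Ct^{-3\beta}(t-s)^{-3}.
\]
In both cases, $\Lambda(s,t)\le C(t-s)^{-1-\beta}$. Assumption \ref{H2}(ii) also holds, because $\gamma:=2\alpha/(1+2h)$ lies in $(0,2)$.

Starting from $(x_1,0)$ at time $0$, we have $I_t\sim\Nc(A_tx_1,\rho_t^2)$ with $\rho_t^2:=\int_0^t(A_t-A_r)^2dr$. Let $G\sim\Nc(0,1)$ and $\varphi(y):=\E|y+G|^\gamma$. This function is smooth, even and minimal at $0$, and $\varphi''(0)=\gamma\E|G|^\gamma>0$. Identify $x_1$ with a constant path. Then $\vr(0,x_1)=\int_0^1\rho_t^\gamma\varphi(A_tx_1/\rho_t)\,dt$ is even, and Fatou's lemma gives
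\[
\liminf_{x_1\to0}\frac{\vr(0,x_1)-\vr(0,0)}{x_1^2}\ge\frac{\varphi''(0)}2\int_0^1A_t^2\rho_t^{\gamma-2}dt.
\]
For $t\in[d_k/2,d_k]$, we have $A_t\ge\eps_k^h/C$ and $\rho_t^2\le C(\eps_k^{1+2h}+d_k^{1+2h'})=2C\eps_k^{1+2h}$. Each of these disjoint intervals thus contributes at least $d_k\eps_k^{\alpha-1}/C=1/C$. The integral is infinite, so $\partial_\xr^2\vr(0,0)$ does not exist. The last claim follows from the argument of Step 4 above.

\medskip
(ii) Take $\sigma_t^2(x):=1-c\,\omega\big((\sqrt{1-t}-2|x_1|)^+\big)$ with $c>0$ small. Suppose that a solution started from the origin satisfies \eqref{aronson}. If $\varphi_u$ denotes the density of $\Nc(0,u)$, It\^o's formula gives
\[
\E\varphi_\epsilon(X_1)=\varphi_{1+\epsilon}(0)+\frac12\int_0^1\E\big[(\sigma_t^2-1)\varphi''_{1-t+\epsilon}(X_t)\big]dt.
\]
The integrand is non-negative, because $\varphi''_{1-t+\epsilon}<0$ wherever $\sigma_t\ne1$. For $\epsilon\le1-t\le1/2$, the lower Gaussian bound gives $\P[|X_t|\le\sqrt{1-t}/4]\ge\sqrt{1-t}/C$. The integrand is then at least $\omega(\sqrt{1-t}/2)/(C(1-t))$. Hence $\E\varphi_\epsilon(X_1)\to\infty$ as $\epsilon\to0$, which contradicts the upper bound.

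\medskip
(iii) Fabes and Kenig \cite{FK} discovered that a small perturbation of the diffusion coefficient can make the law at a fixed time singular. When $A$ is constant afterwards, $I$ keeps a record of the perturbation, and the coefficient can react to it. We iterate this amplification over infinitely many scales, as is done in other non-uniqueness constructions such as \cite{Na}.

All variances $a=\sigma^2$ below take values in $[1,4]$. All integrators are non-decreasing, vanish at $0$, and may have finitely many jumps. For Lipschitz $a$, let $\mathbf P(A,a)$ be the unique law of $X$ started from the origin. We shall use the standard stability argument in the following form. Suppose that $A^n\to A$ boundedly outside a finite set of times, that $a$ is continuous, and that $X^n$ are continuous martingales from $0$ with $d\langle X^n\rangle_t=\rho^n_t\,dt$, $\rho^n\le4$, and
\[
\E\int_0^1\Big|\rho_t^n-a_t\Big(X_t^n,\int_0^tX^ndA^n\Big)\Big|\,dt\longrightarrow0.
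\]
Then the laws of $X^n$ are tight, and every limit solves the martingale problem for $(A,a)$.

\smallskip\noindent
\emph{Claim. Let $A$ be continuous, let $a^0,a^1$ be Lipschitz with values in $[5/4,15/4]$, and let $0<\delta\le1/4$. There are a continuous $\tilde A$ with $\|\tilde A-A\|_\infty\le\delta$ and Lipschitz functions $\tilde a^0,\tilde a^1$ such that: $\tilde a^0$ lies between $a^0$ and $a^1$; $\|\tilde a^1-\tilde a^0\|_\infty\le\delta$; and $\mathbf P(\tilde A,\tilde a^\iota)$ is within Prokhorov distance $\delta$ of $\mathbf P(A,a^\iota)$, for $\iota=0,1$.}
\smallskip

Start from $A=0$, $a^0=2$ and $a^1=3$, and apply the claim repeatedly, with values of $\delta$ whose sum is small. The integrators converge uniformly. The two sequences of coefficients converge uniformly to the same uniformly continuous function. The two sequences of laws converge to distinct limits, and both limits solve the limiting equation. So the claim implies (iii).

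To prove the claim, let $n$ be large, $t_i:=i/n$ and $u_i:=t_i+n^{-2}$, for $0\le i<n$. For the moment, let $\tilde A$ be the step function which jumps by $A_{t_{i+1}}-A_{t_i}+n^{-2}$ at $u_i$. We set
\[
\tilde a^\iota:=a^0+\iota\phi_i\ \mbox{ on }[t_i,u_i],\qquad\tilde a^\iota:=a^0+(a^1-a^0)\,\varrho_i(t)\psi_i(x_2)\ \mbox{ on }[u_i,t_{i+1}].
\]
Here $\varrho_i$ is a Lipschitz cut-off with values in $[0,1]$, which vanishes at $u_i$ and $t_{i+1}$ and equals $1$ outside a set of length $n^{-2}$. We construct below Lipschitz functions $\phi_i$ and $\psi_i$ with $|\phi_i|\le\delta$, $\phi_i=0$ at times $t_i$ and $u_i$, $0\le\psi_i\le1$, and
\begin{equation}\label{read}
\E|\psi_i(I_{u_i})-\iota|\le1/n\qquad\mbox{under }\mathbf P(\tilde A,\tilde a^\iota),\ \iota=0,1.
\end{equation}
Since $I$ is constant on $[u_i,t_{i+1}]$, this implies $\E\int_0^1|\tilde a_t^\iota-a_t^\iota|(X_t,I_t)\,dt\le C/n$. By stability, $\mathbf P(\tilde A,\tilde a^\iota)\to\mathbf P(A,a^\iota)$ as $n\to\infty$, while $\tilde A\to A$ uniformly. Fix $n$ large and replace the jumps of $\tilde A$ by sufficiently steep linear pieces. A second use of stability gives the claim.

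It remains to achieve \eqref{read}. Write $u:=u_i$, and let $\Delta>0$ be the jump of $\tilde A$ at $u$. Put $Z_r:=X_r+I_{t_i}/\Delta$ on $[t_i,u]$, so that $I_u=\Delta Z_u$. Fix a non-zero Lipschitz function $\eta:\R\to[0,1]$ supported in $[1,2]$. For an integer $M$ and a large $\lambda$, set
\[
\phi_i(r,x):=\delta\sum_{k=1}^M\eta\big(\lambda^{2k}(u-r)\big)\cos\big(\lambda^k(x_1+x_2/\Delta)\big),\qquad s_k:=u-\lambda^{1-2k}.
\]
The $k$-th term is supported in the time interval $(s_k,s_{k+1})$. Below, $o(1)$ refers to $\lambda\to\infty$ with $M$ fixed, and is uniform in the past of the process.

Let $\varsigma\in\{\lambda^k,2\lambda^k\}$, $r\in[u-2\lambda^{-2k},u]$ and $a_*:=a^0_{s_k}(X_{s_k},I_{s_k})$. We apply It\^o's formula to $e^{-a_*\varsigma^2(r-r')/2}\cos(\varsigma Z_{r'})$ for $r'\in[s_k,r]$. Since $a^0$ is Lipschitz and $\varsigma^2(r-s_k)\ge\lambda-2$, we get
\[
\E[\cos\varsigma Z_r|\Fc_{s_k}]=o(1)-\frac{\iota\varsigma^2}2\int_{s_k}^re^{-a_*\varsigma^2(r-r')/2}\,\E\big[\phi_i(r',X_{r'},I_{r'})\cos\varsigma Z_{r'}\big|\Fc_{s_k}\big]dr'.
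\]
For $\varsigma=2\lambda^k$, the right-hand side is at most $o(1)+\delta\le1/2$ in absolute value. Thus $\E[\cos^2\lambda^kZ_r|\Fc_{s_k}]\ge1/4$. Now take $\varsigma=\lambda^k$ and $r=u$. The terms of $\phi_i$ with index larger than $k$ contribute $o(1)$. Hence, with $c:=\frac18e^{-4}\int\eta$,
\[
\E[\cos\lambda^kZ_u|\Fc_{s_k}]=o(1)\ \mbox{ if }\iota=0,\qquad\E[\cos\lambda^kZ_u|\Fc_{s_k}]\le-c\delta+o(1)\ \mbox{ if }\iota=1.
\]
Moreover, $\cos\lambda^kZ_u-\cos\lambda^kZ_{s_{k+1}}$ is $o(1)$ in $L^2$. Let $S:=M^{-1}\sum_k\cos\lambda^kZ_u$. By orthogonality of martingale differences, $S$ is within $M^{-1/2}+o(1)$ in $L^2$ of the average of the above conditional expectations.

The variable $S$ is a Lipschitz function of $I_u$. Let $\psi_i(I_u)$ equal $1$ when $S\le-c\delta/2$, equal $0$ when $S\ge-c\delta/4$, and be affine in $S$ in between. Taking first $M$ and then $\lambda$ large gives \eqref{read} by Chebyshev's inequality.
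\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} R.~F. Bass and E. Perkins. A new technique for proving uniqueness for martingale problems. \emph{Ast\'erisque}, 327:47--53, 2009.

\bibitem{BBS} S. Biagi, M. Bramanti, and B. Stroffolini. KFP operators with coefficients measurable in time and Dini continuous in space. arXiv:2305.11641, 2023.

\bibitem{BT} B. Bouchard and X. Tan. On the regularity of solutions of some linear parabolic path-dependent PDEs. arXiv:2310.04308, 2023.

\bibitem{Br} G. Brunick. Uniqueness in law for a class of degenerate diffusions with continuous covariance. arXiv:1105.1821, 2011.

\bibitem{CMPZ} P.-E. Chaudru de Raynal, S. Menozzi, A. Pesce, and X. Zhang. Heat kernel and gradient estimates for kinetic SDEs with low regularity coefficients. arXiv:2203.11515, 2022.

\bibitem{CF} R. Cont and D.-A. Fourni\'e. Functional It\^o calculus and stochastic integral representation of martingales. \emph{Ann. Probab.}, 41(1):109--133, 2013.

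\bibitem{DM} F. Delarue and S. Menozzi. Density estimates for a random noise propagating through a chain of differential equations. \emph{J. Funct. Anal.}, 259(6):1577--1630, 2010.

\bibitem{DP} M. Di Francesco and A. Pascucci. On a class of degenerate parabolic equations of Kolmogorov type. \emph{Appl. Math. Res. Express}, 2005(3):77--116, 2005.

\bibitem{DKL} H. Dong, S. Kim, and S. Lee. Estimates for fundamental solutions of parabolic equations in non-divergence form. arXiv:2201.03811, 2022.

\bibitem{Du} B. Dupire. Functional It\^o calculus. \emph{Portfolio Research Paper}, 04, 2009.

\bibitem{FK} E.~B. Fabes and C.~E. Kenig. Examples of singular parabolic measures and singular transition probability densities. \emph{Duke Math. J.}, 48(4):845--856, 1981.

\bibitem{Fr} A. Friedman. \emph{Partial Differential Equations of Parabolic Type}. Dover, 2008.

\bibitem{Ha} Y. Han. Weak uniqueness for the stochastic heat equation with nondegenerate diffusion: the full H\"older regime. arXiv:2611.07310, 2026.

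\bibitem{LPP} G. Lucertini, S. Pagliarani, and A. Pascucci. Optimal regularity for degenerate Kolmogorov equations with rough coefficients. arXiv:2204.14158, 2022.

\bibitem{Me} S. Menozzi. Martingale problems for some degenerate Kolmogorov equations. arXiv:1404.0461, 2014.

\bibitem{Na} N. Nadirashvili. Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 24(3):537--549, 1997.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\end{thebibliography}

\end{document}
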